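\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\lcc}{lcc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The chromatic bound for local clique covers]
{A Short Proof of the Chromatic Bound for Local Clique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local clique cover number $\lcc(G)$ is the least $q$ such that the edges of $G$ can be covered by cliques with no vertex in more than $q$ of them. Davoodi recently proved that $\lcc(G)+\chi(G)\le |V(G)|+1$, and that some cover attaining this bound uses each nonuniversal vertex at most $|V(G)|-\chi(G)$ times. We give short proofs of both theorems from first principles. The first compares the neighborhoods of two arbitrary nonadjacent vertices, and needs neither a sharpened endpoint estimate nor the perfection of $P_4$-free graphs. In the second, the same comparison makes the analysis of joins and modules unnecessary.
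\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A family of cliques of a graph $G$ is an \emph{edge-clique cover} if the two ends of each edge lie in a common member. The number of members containing a vertex is the \emph{valency} of that vertex. The \emph{local clique cover number} $\lcc(G)$ is the least integer $q\ge0$ for which some edge-clique cover has all valencies at most $q$. Equivalently, it is the least $q$ for which $G$ is the intersection graph of a family of sets of size at most $q$; see Javadi, Maleki, and Omoomi \cite{JMO}.

The following inequality appears as a conjecture in a paper of Bujt\'as, Davoodi, Gy\H{o}ri, and Tuza \cite{BDGT}. They settled the claw-free case, and proved the weaker inequality in which the clique number replaces the chromatic number. The general case is due to Davoodi.

\begin{theorem}[{\cite[Theorem 1.1]{Davoodi}}]\label{thm:main}
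For every finite simple graph $G$,
\[
\lcc(G)+\chi(G)\le |V(G)|+1.
\]
\end{theorem}

Stars show that the bound is best possible. The proof in \cite{Davoodi} deletes an induced $P_4$ and restores its two end edges. It controls the valencies on the path by an endpoint lemma, which saves one incidence for each vertex in an independent set of nonneighbors. Graphs with no induced $P_4$ are treated by Seinsche's theorem \cite{Seinsche} and a separate construction for the clique-number bound.

We keep Davoodi's idea of deleting two edges at the cost of two colors. We also restore an edge by splitting its neighbors into three classes, as in \cite{BDGT,Davoodi}. Two changes remove the remaining ingredients. First, we start from any two nonadjacent vertices. If their neighborhoods are nested, one of the two can be deleted without changing the chromatic number. Otherwise each has a private neighbor, and this supplies the two edges. Only complete graphs are left over, so Seinsche's theorem and the clique-number bound are not needed. Second, we form the three classes among the undeleted vertices only, and cover the middle edge of the path by itself. The ordinary Nordhaus--Gaddum inequality then suffices, and the endpoint lemma is not needed either.

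A vertex is \emph{universal} if it has no nonneighbor other than itself. Davoodi also proved the following refinement, which shows that equality in Theorem~\ref{thm:main} requires a universal vertex.

\begin{theorem}[{\cite[Theorem 1.2]{Davoodi}}]\label{thm:localized}
The edges of any finite simple graph $G$ can be covered by cliques so that universal vertices have valency at most $|V(G)|+1-\chi(G)$ and all other vertices have valency at most $|V(G)|-\chi(G)$.
\end{theorem}

The original proof needs an induced $P_4$ with a prescribed internal vertex. To find one, it shows that a smallest counterexample has no twins, no join decomposition, and no nontrivial module. This takes several further covering constructions, Gallai's theorem on the order of critical graphs \cite{Gallai}, and a degree bound for double-critical graphs \cite{KPT}. We retain the opening reductions and the final count of that proof and omit this whole middle part. Choosing a private neighbor twice already gives an induced $P_4$ or $2K_2$ with the prescribed vertex in the right position, and either graph will do.

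Section~\ref{sec:prelim} collects three elementary facts about colorings. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:localized} in Section~\ref{sec:localized}. Section~\ref{sec:conclusion} contains two remarks. No proof relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $N(v)$ and $N[v]$ denote open and closed neighborhoods. Sets with at most one vertex count as cliques. We allow a cover to repeat a clique, since repetitions can be deleted at the end.

For $X\subseteq V(G)$, let
\[
s(X)=|X|-\chi(G[X]),\qquad s(\varnothing)=0,
\]
and write $s(G)=s(V(G))$. Thus $s(X)\ge0$ is the number of colors saved by coloring $X$ optimally instead of injectively, and Theorem~\ref{thm:main} says that $\lcc(G)\le s(G)+1$.

If $X$ and $Y$ are disjoint subsets of $Z$, then
\begin{equation}\label{eq:add}
s(X)+s(Y)\le s(Z).
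\end{equation}
To see this, color $X$ and $Y$ optimally from disjoint palettes and give every other vertex of $Z$ its own color. In particular, $s$ is monotone.

If $x$ and $y$ are distinct nonadjacent vertices, then
\begin{equation}\label{eq:nested}
N(x)\subseteq N(y)\quad\Longrightarrow\quad s(G-x)=s(G)-1,
\end{equation}
because any coloring of $G-x$ extends to $G$ by giving $x$ the color of $y$.

The third fact is the Nordhaus--Gaddum inequality. We include a proof for completeness.

\begin{lemma}[\cite{NG}]\label{lem:NG}
Every $X\subseteq V(G)$ can be partitioned into $s(X)+1$ cliques, some of which may be empty.
\end{lemma}

\begin{proof}
This is clear if $X$ is a clique. Otherwise let $K$ be a maximal clique of $G[X]$. Color $X\setminus K$ optimally and use $|K|$ new colors on $K$. One old color can be eliminated by giving each of its vertices the color of a nonneighbor in $K$. Hence $s(X\setminus K)\le s(X)-1$, and we apply induction to $X\setminus K$.
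\end{proof}

Suppose that $R$ is a clique and $X$ is a set of common neighbors of its vertices. Choose a partition of $X$ as in Lemma~\ref{lem:NG}, add $R$ to every part, and call the resulting family $R*X$. Its $s(X)+1$ cliques cover the edges inside $R$ and those between $R$ and $X$. Each vertex of $X$ lies in exactly one of them.

\section{Private neighbors and the chromatic inequality}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove $\lcc(G)\le s(G)+1$ by induction on $|V(G)|$. If $V(G)$ is a clique, it forms a cover by itself. Otherwise let $a$ and $d$ be distinct nonadjacent vertices.

Suppose that their neighborhoods are nested, say $N(a)\subseteq N(d)$. By \eqref{eq:nested} and induction, $G-a$ has a cover with valencies at most $s(G)$. Add the family $\{a\}*N(a)$. Each old valency grows by at most one, and $a$ has valency $s(N(a))+1\le s(G)+1$.

Otherwise choose $b\in N(a)\setminus N(d)$ and $c\in N(d)\setminus N(a)$, and put $H=G-\{a,b,c,d\}$. The pairs $\{a,c\}$ and $\{b,d\}$ are disjoint and independent, so \eqref{eq:add} gives
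\begin{equation}\label{eq:four}
s(H)\le s(G)-2.
\end{equation}
By induction, $H$ has a cover with valencies at most $s(G)-1$. For each of the two edges $uv\in\{ab,cd\}$, add the families
\begin{equation}\label{eq:families}
\{u\}*A,\qquad \{v\}*B,\qquad \{u,v\}*D,
\end{equation}
where $A$, $B$, and $D$ consist of the vertices of $H$ adjacent to $u$ but not $v$, to $v$ but not $u$, and to both, respectively. Each valency in $H$ grows by at most two in total. By \eqref{eq:add} and \eqref{eq:four}, the valency of $u$ is
\[
(s(A)+1)+(s(D)+1)\le s(H)+2\le s(G),
\]
and the same bound holds for $v$. The only edge that can remain uncovered is $bc$. If it is present, add the clique $\{b,c\}$. All valencies are now at most $s(G)+1$.
\end{proof}

\section{The bound at nonuniversal vertices}\label{sec:localized}

To prove Theorem~\ref{thm:localized}, we must save one more incidence on the edge $bc$. We must also watch the vertices that become universal after a deletion. Write $T(v)=V(G)\setminus N[v]$, and call a set $X\subseteq V(G)$ \emph{reducing} if $s(G-X)<s(G)$.

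\subsection{Restoring a vertex or an edge}

An independent set $I$ containing $v$ is disjoint from $N(v)$ and has $s(I)=|I|-1$. Hence \eqref{eq:add} gives
\begin{equation}\label{eq:neighborhood}
s(N(v))+1\le
\begin{cases}
s(G)+1&\text{for every }v,\\
s(G)&\text{if $v$ is nonuniversal},\\
s(G)-1&\text{if $v$ lies in an independent triple}.
\end{cases}
\end{equation}
Since $s(G-T(v))=s(N[v])=s(N(v))$, the middle line shows that
\begin{equation}\label{eq:T}
T(v)\text{ is reducing whenever $v$ is nonuniversal}.
\end{equation}

The next lemma is a form of the endpoint estimate \cite[Lemma 3.1]{Davoodi}.

\begin{lemma}\label{lem:restore}
For every clique $Q$ of order one or two, there is a family $\mathcal E_Q$ of cliques covering all edges that meet $Q$, in which each $u\in Q$ has valency at most $s(N(u))+1$. A vertex outside $Q$ has valency one in $\mathcal E_Q$ if it has a neighbor in $Q$, and zero otherwise.
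\end{lemma}

\begin{proof}
For $Q=\{u\}$, take $\{u\}*N(u)$. For $Q=\{u,v\}$, take the families \eqref{eq:families} with
\[
A=N(u)\setminus N[v],\qquad B=N(v)\setminus N[u],\qquad D=N(u)\cap N(v),
\]
omitting the first if $A=\varnothing$ and the second if $B=\varnothing$. If $A\ne\varnothing$, then $v$ can reuse a color of $A$, so $s(A)+1=s(A\cup\{v\})$. Whether or not $A$ is empty, the valency of $u$ is therefore
\[
s(A\cup\{v\})+s(D)+1\le s(N(u))+1,
\]
by \eqref{eq:add}. The argument for $v$ is symmetric. The last assertion holds because $A,B,D$ partition the set of vertices outside $Q$ with a neighbor in $Q$.
\end{proof}

\subsection{Graphs with no reducing vertex or edge}

The following properties of double-critical graphs are known, and all three are used in \cite[Section 5]{Davoodi}. For the last one we use the exchange argument from the usual proof of Gallai's lemma on matchings; see \cite{LP}.

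\begin{lemma}\label{lem:irreducible}
Suppose that $V(G)$ is not a clique and that no clique of order one or two is reducing. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item for every $w$, each vertex of $T(w)$ has a neighbor in $T(w)$;
\item $|T(w)|\ge3$ for every nonuniversal vertex $w$;
\item $G$ has an independent triple.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in T(w)$ has no neighbor in $T(w)$, then $N(x)\subseteq N(w)$, and $\{x\}$ is reducing by \eqref{eq:nested}. This proves (i). For nonuniversal $w$, the set $T(w)$ therefore contains two adjacent vertices. It is reducing by \eqref{eq:T}, so it contains a third vertex. This proves (ii).

Suppose that (iii) fails. Color classes then have at most two vertices, so $s(X)$ is the matching number of $\overline G[X]$ for every $X$. By hypothesis, each clique of $G$ of order one or two is thus missed by some maximum matching of $\overline G$. Choose a nonuniversal vertex $a$ and an edge $cd$ of $G$ inside $T(a)$. Let $M$ and $M'$ be maximum matchings of $\overline G$ missing $\{c,d\}$ and $\{a\}$, respectively.

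Since $ac$ and $ad$ are edges of $\overline G$, a maximum matching that misses $a$ must cover both $c$ and $d$. In particular, $M$ covers $a$. The component of $M\mathbin{\triangle}M'$ containing $a$ is therefore an alternating path $P$ starting at $a$. Its length is even, as otherwise it would augment $M'$. Now $M\mathbin{\triangle}E(P)$ is a maximum matching that misses $a$ and covers only one vertex missed by $M$, namely the other end of $P$. It cannot cover both $c$ and $d$, a contradiction.
\end{proof}

\subsection{The refined induction}

\begin{proof}[Proof of Theorem~\ref{thm:localized}]
We need valencies at most $s(G)+1$ at universal vertices and at most $s(G)$ elsewhere. We use induction on $|V(G)|$, and may again assume that $V(G)$ is not a clique.

Suppose first that some clique of order one or two is reducing, and let $Q$ be a smallest one. Put $H=G-Q$, and add $\mathcal E_Q$ to the cover of $H$ given by induction. The vertices of $Q$ satisfy their bounds by \eqref{eq:neighborhood}. We have $s(H)\le s(G)-1$, and each valency in $H$ grows by at most one. So it remains only to check a vertex $w$ that is universal in $H$ but not in $G$. For such a vertex, $T(w)\subseteq Q$ is reducing by \eqref{eq:T}, and hence $T(w)=Q$ by minimality. The valency of $w$ therefore does not grow, and is at most $s(H)+1\le s(G)$.

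Otherwise Lemma~\ref{lem:irreducible} applies. By (iii), choose a vertex $c$ in an independent triple, and let $a\in T(c)$. Using (i) twice, choose a neighbor $d$ of $c$ in $T(a)$, and then a neighbor $b$ of $a$ in $T(d)$. These four vertices are distinct, $ab$ and $cd$ are edges, and $ac$, $ad$, and $bd$ are nonedges. As in \eqref{eq:four}, the graph $H=G-\{a,b,c,d\}$ satisfies $s(H)\le s(G)-2$.

To the cover of $H$ given by induction, add $\mathcal E_{\{c,d\}}$, formed in $G-\{a,b\}$, and then $\mathcal E_{\{a,b\}}$, formed in $G$. This covers all edges of $G$. By \eqref{eq:neighborhood} and the monotonicity of $s$, each of the nonuniversal vertices $a,b,d$ has valency at most $s(G)$ in its own family, and $c$ has valency at most $s(G)-1$ in its own family. Of these four vertices, only $c$ can occur in the other family, and it does so at most once. Thus all four have valency at most $s(G)$.

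Each valency in $H$ grows by at most two, so again it remains only to check a vertex $w$ that is universal in $H$ but not in $G$. By (ii), it is adjacent to at most one of $a,b,c,d$. Its valency therefore grows by at most one, and ends at most $s(H)+2\le s(G)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof in Section~\ref{sec:main} uses the chromatic number only in the analysis. If the clique partitions are not padded with empty parts (a single part being kept when the set is empty), the construction just compares neighborhoods and removes maximal cliques greedily. It therefore finds a cover with valencies at most $|V(G)|+1-\chi(G)$ in polynomial time, without computing $\chi(G)$.

Lemma~\ref{lem:restore} suggests a question that we have not been able to answer. Does every graph have an edge-clique cover in which each vertex $v$ has valency at most
\[
s(N(v))+1=|N(v)|+1-\chi(G[N(v)])\,?
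\]
By \eqref{eq:neighborhood}, a positive answer would imply both theorems.

\begin{thebibliography}{9}

\bibitem{BDGT}
Cs.~Bujt\'as, A.~Davoodi, E.~Gy\H{o}ri, and Zs.~Tuza,
\emph{Clique coverings and claw-free graphs},
European J. Combin. \textbf{88} (2020), 103114.

\bibitem{Davoodi}
A.~Davoodi,
\emph{Local clique covers and chromatic number},
arXiv:2609.07988 (2026).

\bibitem{Gallai}
T.~Gallai,
\emph{Kritische Graphen. II},
Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{8} (1963), 373--395.

\bibitem{JMO}
R.~Javadi, Z.~Maleki, and B.~Omoomi,
\emph{Local clique covering of claw-free graphs},
J. Graph Theory \textbf{81} (2016), 92--104.

\bibitem{KPT}
K.~Kawarabayashi, A.~S. Pedersen, and B.~Toft,
\emph{Double-critical graphs and complete minors},
Electron. J. Combin. \textbf{17} (2010), R87.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer,
\emph{Matching Theory},
North-Holland, Amsterdam, 1986.

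\bibitem{NG}
E.~A. Nordhaus and J.~W. Gaddum,
\emph{On complementary graphs},
Amer. Math. Monthly \textbf{63} (1956), 175--177.

\bibitem{Seinsche}
D.~Seinsche,
\emph{On a property of the class of $n$-colorable graphs},
J. Combin. Theory Ser. B \textbf{16} (1974), 191--193.

\end{thebibliography}

\end{document}
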